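\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of #1.}\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Sp}{\mathbb{S}^n_+}
\newcommand{\Ki}{\mathcal{K}^\infty}
\newcommand{\Prob}{(\mathcal{P})}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}

\title{\bf The Nirenberg problem on high dimensional half spheres:\\ The size of the optimal pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
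We consider the problem of prescribing a positive scalar curvature $K$, with minimal boundary, on the half sphere $\Sp$, $n\ge5$. Ahmedou and Ben Ayed proved, under non degeneracy and sign assumptions, that it is solvable if $K$ has at least two critical points at which bubbles can concentrate and $(K_{\max}/K_{\min})^{n-2}<5/4$. We raise $5/4$ to $1+\sqrt3/2$ in general, and to $9/4$, $(3+\sqrt5)/2$ or $4$ for particular types of critical points. The proof uses products of critical points at infinity in place of index counting. In the opposite direction we construct functions which satisfy all the other assumptions, admit no solution, and have $K_{\max}/K_{\min}<\frac n{n-2}+e^{-n/100}$ for large $n$. Hence the exponent $n-2$ in the pinching condition is optimal, and no constant larger than $e^2$ is admissible in all dimensions.

\begin{center}
{\bf Key Words:} Prescribed scalar curvature, Pinching, Critical point at infinity, Non existence.

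{\bf AMS subject classification:} 35J61, 53C21, 58E05.
\end{center}

\tableofcontents

\section{Introduction and statement of the results}

The Nirenberg problem asks which functions $K$ on the round sphere $(\Sn,g)$ are scalar curvatures of conformal metrics. For $n\ge3$, up to a constant factor in $K$, one has to solve
$$(\mathcal{NP})\qquad -\Delta_gu+\frac{n(n-2)}4u=Ku^{\frac{n+2}{n-2}},\quad u>0\quad\mbox{in }\Sn .$$
This is not always possible \cite{KW}. Index counting gives solutions in dimension three \cite{BC91}, and in higher dimensions when $K$ is flat enough at its critical points \cite{Li} or close enough to a constant \cite{CY,CX}. For Morse functions in dimension $n\ge5$, bubbles can concentrate on any set of critical points with negative Laplacian. Malchiodi and Mayer turned this fact into an existence criterion.

\medskip\noindent{\bf Theorem A \cite{MM}} {\it Let $n\ge5$ and let $K>0$ be a smooth Morse function on $\Sn$ with $\Delta K\ne0$ at its critical points. If $\Delta K<0$ at two of these points and $K_{\max}/K_{\min}\le(3/2)^{1/(n-2)}$, then $(\mathcal{NP})$ has a solution.}

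\medskip
Here we are concerned with the corresponding problem on $\Sp=\{x\in\Sn:x_{n+1}>0\}$,
$$\Prob\qquad\begin{cases}-\Delta_gu+\frac{n(n-2)}4u=Ku^{\frac{n+2}{n-2}},\quad u>0&\mbox{in }\Sp,\\ \pa_\nu u=0&\mbox{on }\pa\Sp,\end{cases}$$
where $\nu$ is the outer normal. See \cite{Li2,DMO,BEO} for $n=3,4$ and \cite{AB2,AB3} for the blow up analysis when $n\ge5$. We write $K_1$ for the restriction of $K$ to $\pa\Sp$ and use the assumptions of \cite{AB}.

\medskip
\noindent{\bf (H1)} $K\in C^3(\overline{\Sp})$ is positive. At each of its critical points, on the boundary or not, the Hessian is invertible and $\Delta K\neq0$.

\noindent{\bf (H2)} $K_1$ is a Morse function, and $\pa_\nu K\le0$ at those critical points of $K_1$ which are not local maxima.

\noindent{\bf (H3)} At each critical point $z$ of $K_1$ with $\pa_\nu K(z)=0$, either $\Delta K(z)\,\pa_\nu K\le0$ on $\pa\Sp$ near $z$, or $\pa_\nu K(a)=o(d(a,z))$ as $a\to z$ in $\pa\Sp$.

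\medskip
The set $\Ki$ consists of the critical points of $K$ in $\overline{\Sp}$ with $\Delta K<0$ and the critical points of $K_1$ with $\pa_\nu K>0$. It contains every local maximum of $K$ on $\overline{\Sp}$. For $x\in\Ki$ we denote by $\iota(x)$ the number of positive eigenvalues of $D^2K(x)$ if $x$ is interior, and of $D^2K_1(x)$ if $x$ is on the boundary. The main theorem of Ahmedou and Ben Ayed is the following.

\medskip\noindent{\bf Theorem B \cite{AB}} {\it Let $n\ge5$ and assume $(H1)$, $(H2)$, $(H3)$. If $\#\Ki\ge2$ and $K_{\max}/K_{\min}<(5/4)^{1/(n-2)}$, then $\Prob$ has a solution.}

\medskip
Later work on closed manifolds includes a comparison of non solvable functions \cite{Ma} and multiplicity results for almost constant $K$ \cite{ABE}. We know of no published improvement of the constant $5/4$. Our first result provides one under the same assumptions.

\begin{thm}\label{t:1}
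Let $n\ge5$ and assume $(H1)$, $(H2)$, $(H3)$. If
$$K_{\max}/K_{\min}\le\big(1+\sqrt3/2\big)^{1/(n-2)},\leqno(i)$$
$$\#\Ki\ge2,\leqno(ii)$$
then $\Prob$ has a solution.
\end{thm}

The constant grows when more is known about the points of $\Ki$.

\begin{thm}\label{t:2}
Let $n\ge5$, assume $(H1)$, $(H2)$, $(H3)$, and set $\Lambda:=(K_{\max}/K_{\min})^{n-2}$. Then $\Prob$ has a solution in each of the following cases:
\begin{enumerate}
\item[(a)] $\Lambda<4$ and $\Ki$ contains two boundary points with $\iota=0$;
\item[(b)] $\Lambda<(3+\sqrt5)/2$ and $\Ki$ contains two boundary points;
\item[(c)] $\Lambda<9/4$ and $\Ki$ contains an interior point with $\iota\le1$.
\end{enumerate}
\end{thm}

All these conditions force $K_{\max}/K_{\min}=1+O(1/n)$. One may ask whether the pinching can be dropped (compare \cite[Remark 1.1]{MM}), or at least be made independent of $n$. Neither is possible.

\begin{thm}\label{t:3}
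For every $n\ge5$ there is a smooth function $K$ satisfying $(H1)$, $(H2)$, $(H3)$, with $\Ki$ consisting of two boundary maxima, for which $\Prob$ has no solution. For all large $n$ it can be chosen so that
$$K_{\max}/K_{\min}<\frac n{n-2}+e^{-n/100}.$$
\end{thm}

Let $P_n$ be the supremum of the numbers $P$ such that Theorem \ref{t:1} remains true with $(i)$ replaced by $K_{\max}/K_{\min}<P$. Theorems \ref{t:1} and \ref{t:3} give at once the order of $P_n-1$.

\begin{cor}\label{c:1}
The sequence $(P_n^{\,n-2})_{n\ge5}$ is bounded, and $1+\sqrt3/2\le P_n^{\,n-2}<e^2$ for all large $n$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item The function of Theorem \ref{t:3} extends to a Morse function on $\Sn$ for which $(\mathcal{NP})$ has no solution. Thus the exponent $1/(n-2)$ is optimal in Theorem A as well.
\item Among functions of $x_1$ alone with $\Delta K(\pm e_1)<0$, the optimal ratio is $n/(n-2)$ up to the error $e^{-n/100}$, for large $n$. Indeed there is a solution below $n/(n-2)$ (Proposition \ref{p:sym}; see \cite{DFS} for earlier results of this kind), and Section \ref{s:non} gives a non solvable function in this class.
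\item Without symmetry we do not determine $P_n$ exactly, and we do not claim that the constants in Theorems \ref{t:1} and \ref{t:2} are best possible.
\end{enumerate}
\end{rem}

We comment briefly on the proofs. In \cite{AB,MM} the pinching separates the levels of the critical points at infinity into groups, and the Euler characteristic of each group is computed. We let these groups overlap. The operation $(u,v)\mapsto\sqrt{u^2+v^2}$ is subadditive for the energy, so it gives a product and a divided square on the chains of the sublevel sets. With these we show that, if there is no solution, every critical point at infinity contributes to the topology over an energy interval as long as the energy of the lowest bubble. The pinching enters only afterwards, through the comparison with the Yamabe functional used in \cite{MM}. The idea of building classes with many bubbles from classes with one bubble is due to Bahri and Coron \cite{BC}, see also \cite{B2}. Divided powers go back to Cartan \cite{Ca}.

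Axially symmetric functions with two maxima and no solution were found by Bianchi and Egnell \cite{BE} and Bianchi \cite{Bi}; see also \cite{GLM} for $\mathbb S^5$. These functions are not Morse. From \cite{BE,Bi} we take the use of moving planes and a weighted H\"older estimate. The new point is the ODE argument of Lemma \ref{l:ode}, which works with an oscillation close to $2/(n-2)$. We then pass to a Morse function by compactness, a strategy used in \cite[Section 4]{MM} for functions with one maximum.

Section 2 contains the variational framework. Products of critical points at infinity are studied in Section 3, and the symmetric example is built in Section 4. The theorems are proved in Section 5. The appendix contains an a priori estimate and the existence result for symmetric functions.

\section{Sublevel sets and neighborhood at infinity}

Throughout, $m:=(n-2)/2$, $p:=(n+2)/(n-2)$, and homology is singular homology with coefficients in $\mathbb F_2$. In Sections 2 and 3 we assume that $n\ge5$, that $(H1)$, $(H2)$, $(H3)$ hold and that \emph{$\Prob$ has no solution}. We normalize $K_{\max}=1$ and set $\kappa:=K_{\min}^{-m}=\sqrt\Lambda$.

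\subsection{The functionals and their sublevel sets}

Let $\|u\|^2:=\int_{\Sp}\big(|\nabla u|^2+\frac{n(n-2)}4u^2\big)$. Let $X$ be the cone of nonnegative functions in $H^1(\Sp)$ and $\Sigma^+:=\{u\in X:\|u\|=1\}$. The standard bubbles are
$$\delta_{a,\la}(x):=(n(n-2))^{m/2}\la^m\big(\la^2+1+(1-\la^2)\cos d(a,x)\big)^{-m}.$$
We denote by $\varphi_{a,\la}$ the solution of $-\Delta_g\varphi+\frac{n(n-2)}4\varphi=\delta_{a,\la}^p$ with $\pa_\nu\varphi=0$. For $a\in\pa\Sp$ we have $\varphi_{a,\la}=\delta_{a,\la}$, and $S_n:=\|\delta_{a,\la}\|^2$ depends only on $n$. We set
$$I(u):=\frac n{S_n}\Big(\frac{\|u\|^2}2-\frac1{p+1}\int_{\Sp}Ku^{p+1}\Big),\qquad E_K(u):=\max_{s>0}I(su)=\frac{\|u\|^n}{S_n\big(\int_{\Sp}Ku^{p+1}\big)^m},$$
$$X^c:=\{u\in X:I(u)<c\},\qquad\Sigma^c:=\{u\in\Sigma^+:E_K(u)<c\}.$$
The functional $J_K$ of \cite{AB} is $(S_nE_K)^{2/n}$. Writing $E_1$ for $E_K$ with $K\equiv1$, we have
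\begin{equation}\label{comp}1\le E_1\le E_K\le\kappa E_1.\end{equation}
The \emph{weight} of $x\in\Ki$ is $w(x):=K(x)^{-m}$ if $x\in\pa\Sp$, and $w(x):=2K(x)^{-m}$ otherwise. For $A\subset\Ki$ we put $w(A):=\sum_{x\in A}w(x)$. We list the weights as $1\le w_1\le\dots\le w_N$, where $N:=\#\Ki$.

By \cite[Corollary 3.18 and Lemma 3.19]{AB}, the critical points at infinity correspond to the nonempty sets $A\subset\Ki$. They lie at the levels $E_K=w(A)$, and each contributes one dimension to the homology across its level. We use this result in the following form.

\begin{pro}[\cite{AB}]\label{p:AB}
If $0<a<b$ are not of the form $w(A)$, then
$$\dim H_*(\Sigma^b,\Sigma^a)\le\#\{A\subset\Ki:a<w(A)<b\}.$$
\end{pro}

\begin{lem}\label{l:susp}
For $0<a<b$ there are isomorphisms $H_{j+1}(X^b,X^a)\cong H_j(\Sigma^b,\Sigma^a)$ which commute with the maps induced by inclusions.
\end{lem}

\begin{pf}
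For $u\in\Sigma^+$, the function $s\mapsto I(su)$ increases up to a point $s(u)$ and then decreases to $-\infty$. The function $s(u)$ is continuous and bounded away from $0$. For $c>0$ let $R^c:=\{su:s>0,\ u\in\Sigma^c\}$ and
$$O^c_\pm:=R^c\cup\{su\in X^c:u\in\Sigma^+,\ s\ge0,\ \pm(s-s(u))>0\}.$$
These two open sets cover $X^c$, and their intersection is $R^c\simeq\Sigma^c$. Along the rays, $O^c_-$ retracts by deformation onto $\{0\}$ and $O^c_+$ onto $\{I\le-1\}$. So $H_*(O^b_\pm,O^a_\pm)=0$, and the relative Mayer--Vietoris sequence gives the result.
\end{pf}

The next lemma follows the argument of \cite{MM}.

\begin{lem}\label{l:yam}
For every $c>1$, the set $\{u\in\Sigma^+:E_1(u)<c\}$ has trivial reduced homology.
\end{lem}

\begin{pf}
For $1<q<p$, define $E^{(q)}$ like $E_1$, with the $L^{p+1}$ mean of $u$ replaced by its $L^{q+1}$ mean. Then $E^{(q)}$ decreases to $E_1$ as $q\uparrow p$. Hence a compact subset of $\{E_1<c\}$ lies in $\{E^{(q)}<c\}\subset\{E_1<c\}$ for some $q$. The functional $E^{(q)}$ satisfies the Palais--Smale condition, and its negative gradient flow preserves $\Sigma^+$. After scaling and even reflection, its critical points in $\Sigma^+$ are positive solutions of $-\Delta_gu+\frac{n(n-2)}4u=u^q$ on $\Sn$. These are constant \cite[Theorem 6.1]{BV}. The only critical point is therefore a non degenerate minimum, and $\{E^{(q)}<c\}$ is contractible.
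\end{pf}

\subsection{Detecting a critical point at infinity}

Near $x\in\Ki$ we use Morse coordinates $a=(a',a'')$ centered at $x$, on $\Sp$ if $x$ is interior and on $\pa\Sp$ otherwise. Thus $K(a)=K(x)+|a'|^2-|a''|^2$ with $a'\in\R^{\iota(x)}$. We put
$$\psi_{\beta,a,\la}:=(1+\beta)K(a)^{-m/2}\varphi_{a,\la}.$$
For $\emptyset\ne A\subset\Ki$ and a small $\eta>0$, let $\mathcal U_A$ be the set of $u\in X$ of the form
$$u=\sum_{x\in A}\psi_{\beta_x,a_x,\la_x}+v,\qquad|\beta_x|,\ |a_x|,\ \la_x^{-1},\ \|v\|<\eta,$$
where $v$ is orthogonal to each $\varphi_{a_x,\la_x}$ and to its derivatives in $a_x$ and $\la_x$. This is the usual parametrization of the neighborhood at infinity, see \cite[Proposition 7]{BC} and \cite[Proposition 2.2]{AB}. The set $\mathcal U_A$ is open in $X$, and the parameters are unique and depend continuously on $u$. We define
$$\Pi_A(u):=(\beta_x,a'_x)_{x\in A}\in\R^{d(A)},\qquad d(A):=\sum_{x\in A}(1+\iota(x)),\qquad\mathcal S_A:=\Pi_A^{-1}(0).$$

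\begin{lem}\label{l:low}
If $\eta$ is small, then on $\mathcal S_A$
$$I(u)\ge w(A)+c\Big(\|v\|^2+\sum_{x\in A}\big(|a_x|^2+\la_x^{-2}\big)\Big).$$
\end{lem}

\begin{pf}
We use the standard expansions, see \cite[Lemma 2.3 and Proposition 5.3]{AB}. The points $a_x$ stay apart, so the interactions are $O(\sum\la_x^{2-n})=O(\sum\la_x^{-3})$. The quadratic form in $v$ is uniformly positive definite \cite{B1}. The linear form in $v$ has norm $O\big(\sum(|\nabla K(a_x)|\la_x^{-1}+\la_x^{-2})\big)$. Hence
$$I(u)\ge c\|v\|^2+\sum_{x\in A}\Big(I(\psi_{0,a_x,\la_x})-C\frac{|\nabla K(a_x)|^2}{\la_x^2}-\frac C{\la_x^3}\Big).$$
Moreover, for $a$ near $x$,
$$I(\psi_{0,a,\la})=w(x)\Big(\frac{K(x)}{K(a)}\Big)^m+c_1(a)\frac{\pa_\nu K(a)}\la-c_2(a)\frac{\Delta K(a)}{\la^2}+O(\la^{-3}),$$
where $c_1,c_2$ are positive and continuous, and the $c_1$ term is absent for interior points. When $a'=0$ the first term is at least $w(x)+c|a|^2$. If $\pa_\nu K(x)>0$, the $c_1$ term dominates all the remaining ones. Otherwise $\nabla K(x)=0$ and $\Delta K(x)<0$. The $c_2$ term is then at least $c\la^{-2}$ and absorbs the errors, while $(H3)$ bounds the $c_1$ term from below by $-o(|a|^2+\la^{-2})$.
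\end{pf}

We fix such an $\eta$. If $\theta>0$ is small, then on $\mathcal S_A\cap X^{w(A)+2\theta}$ we have $|a_x|,\la_x^{-1},\|v\|<\eta/2$. Since the $\la_x$ stay bounded along a strongly convergent sequence, this set is closed in $X^{w(A)+2\theta}$. It does not meet $X^{w(A)}$.

Let $\Gamma$ be the finite set of numbers $\sum_{x\in\Ki}j_xw(x)$ with integers $|j_x|\le4$. We take $\theta$ so small that distinct elements of $\Gamma$ differ by more than $5\theta$. For $0<t\in\Gamma$ we set
$$G^t:=H_*(X^{t+\theta},X^{t-\theta}).$$
By Proposition \ref{p:AB} and Lemma \ref{l:susp},
\begin{equation}\label{dim}\dim G^t\le\#\{A:w(A)=t\},\end{equation}
and inclusions identify $G^t$ with $H_*(X^b,X^a)$ whenever $t-2\theta\le a<t<b\le t+2\theta$. If $w(A)=t$, then excision and $\Pi_A$ define a linear form
$$\omega_A:\ G^t\longrightarrow H_*(X^{t+\theta},X^{t+\theta}\setminus\mathcal S_A)\longrightarrow H_*(\R^{d(A)},\R^{d(A)}\setminus\{0\})=\mathbb F_2 .$$
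It vanishes on every relative cycle which does not meet $\mathcal S_A$.

\section{Products of critical points at infinity}

\subsection{A product on the chains of the sublevel sets}

For $u,v\in X$ let $u\oplus v:=\sqrt{u^2+v^2}$. This operation is associative and commutative. We have $|\nabla(u\oplus v)|^2\le|\nabla u|^2+|\nabla v|^2$ and $(u\oplus v)^{p+1}\ge u^{p+1}+v^{p+1}$, so that
\begin{equation}\label{sub}I(u\oplus v)\le I(u)+I(v).\end{equation}
The gradient bound and dominated convergence show that $\oplus$ is continuous on $X\times X$, since $\nabla u=\nabla v=0$ almost everywhere on $\{u=v=0\}$.

The product of two singular simplices $f:\Delta^i\to X$ and $f':\Delta^j\to X$ is defined as the image of the standard shuffle triangulation of $\Delta^i\times\Delta^j$ under the map $f\oplus f':(s,s')\mapsto f(s)\oplus f'(s')$. This extends to an associative and commutative product on chains, with $\pa(cc')=(\pa c)c'+c\,\pa c'$. We write $c\subset Y$ when the chain $c$ is supported in $Y$. By \eqref{sub}, $c\subset X^a$ and $c'\subset X^b$ imply $cc'\subset X^{a+b}$.

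\begin{lem}\label{l:sq}
For every chain $c$ of degree $q\ge2$ there is a chain $\gamma(c)$, supported in $\{u\oplus v:u,v\in\operatorname{supp}c\}$, such that $\pa\gamma(c)=c\,\pa c$.
\end{lem}

\begin{pf}
Write $c=\sum_if_i$ and consider the chain map $F:=\sum_{i,j}(f_i\oplus f_j)_\#$ on the simplicial chains of $\Delta^q\times\Delta^q$. If $T$ exchanges the two factors, then $FT=F$. The map $T$ permutes the ordered simplices of the triangulation. It fixes only those in the diagonal, whose dimension is at most $q<2q-1$. Thus in degrees $2q$ and $2q-1$ every $T$-invariant chain has the form $Z+TZ$, and is annihilated by $F$.

In particular the fundamental chain is $Z+TZ$ for some $Z$. Its boundary is $B+TB$, where $B$ triangulates $\Delta^q\times\pa\Delta^q$. So $\pa Z+B$ is $T$-invariant, and $\pa F(Z)=F(B)=c\,\pa c$. We take $\gamma(c):=F(Z)$.
\end{pf}

Fix $r>0$ much smaller than $\eta$. For $x\in\Ki$ and $\la$ large, consider the cube
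$$D_x:[-r,r]^{1+\iota(x)}\to X,\qquad D_x(\beta,a'):=\psi_{\beta,(a',0),\la},$$
which we regard as a singular chain. As $\la\to\infty$ we have, uniformly,
$$I(D_x(\beta,a'))\to w(x)\Big(\frac{K(x)}{K(x)+|a'|^2}\Big)^m\,n\Big(\frac{(1+\beta)^2}2-\frac{(1+\beta)^{p+1}}{p+1}\Big).$$
The limit attains its maximum $w(x)$ only at the origin. We choose $\theta$ small, put $\e:=\theta/(2N)$, and then choose $\la$ large. This gives
\begin{equation}\label{cube}D_x\subset X^{w(x)+\e},\qquad\pa D_x\subset X^{w(x)-2\theta}.\end{equation}
Everything below holds for all small $\theta$ and all $\la\ge\la(\theta)$. By \eqref{cube}, the product $D_A:=\prod_{x\in A}D_x$ defines a class in $G^{w(A)}$. The faces $\beta=\pm r$ of $D_x$ lie in $O_\pm^{w(x)-\theta}$. Therefore the isomorphism of Lemma \ref{l:susp} sends $[D_x]$ to the class of the cube
\begin{equation}\label{disc}[-r,r]^{\iota(x)}\ni a'\mapsto\bar\varphi_{(a',0)},\qquad\mbox{where }\bar\varphi_a:=\varphi_{a,\la}/\|\varphi_{a,\la}\|.\end{equation}

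\begin{lem}\label{l:basis}
1) For $0<t\in\Gamma$, the classes $[D_A]$ with $w(A)=t$ form a basis of $G^t$, and the forms $\omega_A$ are the dual basis.

2) If $u,v\in\operatorname{supp}D_x$ and $B\ne\{x\}$, then $u\oplus v\notin\mathcal U_B$.
\end{lem}

\begin{pf}
An element of $\mathcal U_B$ has $L^{p+1}$ norm bounded below on a fixed small neighborhood of each point of $B$. On such a neighborhood of a point other than $x$, the elements of $D_x$ tend to $0$ as $\la\to\infty$. This proves 2). It also shows that $\omega_B[D_A]=0$ if $B\neq A$ and $w(B)=w(A)$, because then $B\not\subset A$.

Next let $u_x\in\operatorname{supp}D_x$ for $x\in A$. Outside the ball of radius $\la^{-1/2}$ about its center, $u_x$ tends to $0$ in $H^1$. Inside this ball $u_y/u_x\to0$ uniformly for $y\ne x$. It follows that $\|\bigoplus u_x-\sum u_x\|\to0$ uniformly. So $D_A\subset\mathcal U_A$, and $\Pi_A\circ D_A$ is uniformly close to the identity of $[-r,r]^{d(A)}$. Hence $\omega_A[D_A]=1$, and 1) follows from \eqref{dim}.
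\end{pf}

\subsection{Ruling out early cancellations}

The following proposition is the main step towards existence. It does not use any pinching.

\begin{pro}\label{p:main}
For $0<t\in\Gamma$, the map $G^t\to H_*(X^{t+w_1-\theta},X^{t-\theta})$ is injective.
\end{pro}

\begin{pf}
Let $\ell_1<\dots<\ell_M=w_1$ be the numbers of the form $w(A)-w(B)$ which lie in $(0,w_1]$. For such a number $\ell$ consider the following property.
\begin{itemize}
\item[$(Q_\ell)$] For each $x\in\Ki$ there is a chain $c_x=D_x+f_x$ of degree $1+\iota(x)$, with $f_x\subset X^{w(x)-2\theta}$ and $\pa c_x\subset X^{w(x)-\ell+\e}$.
\end{itemize}
No $w(A)$ lies in $(w(x)-\ell_1,w(x))$, so $H_*(X^{w(x)-2\theta},X^{w(x)-\ell_1+\e})=0$. Applied to the cycle $\pa D_x$, this gives $(Q_{\ell_1})$. The proposition follows from the next two claims.

\medskip\noindent{\bf Claim 1.} {\it If $(Q_\ell)$ holds, then $G^t\to H_*(X^{t+\ell-\theta},X^{t-\theta})$ is injective for $0<t\in\Gamma$.}

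Let $c_A:=\prod_{x\in A}c_x$. Then $c_A+D_A\subset X^{w(A)-\theta}$ and $\pa c_A\subset X^{w(A)-\ell+\theta}$. In particular the classes $[c_A]=[D_A]$ with $w(A)=t'$ form a basis of $G^{t'}$. If $t<t'<t+\ell$, their boundaries lie in $X^{t-\theta}$. So the connecting homomorphism of the triple $(X^{t'+\theta},X^{t'-\theta},X^{t-\theta})$ vanishes, and
$$H_*(X^{t'-\theta},X^{t-\theta})\to H_*(X^{t'+\theta},X^{t-\theta})$$
is injective. Between consecutive levels $w(A)$ the homology does not change. This proves Claim 1.

\medskip\noindent{\bf Claim 2.} {\it If $j<M$, then $(Q_{\ell_j})$ implies $(Q_{\ell_{j+1}})$.}

Fix $x\in\Ki$ and write $\ell:=\ell_j$, $w:=w(x)$, $t:=w-\ell>0$ and $z:=\pa c_x$. The cycle $z$ has a class in $G^t$. Thus there is a family $\mathcal A$ of nonempty sets $A$, with $w(A)=t$ and $d(A)=\iota(x)$, such that
\begin{equation}\label{z}z=\sum_{A\in\mathcal A}c_A+\pa b+f,\qquad b\subset X^{t+\theta},\quad f\subset X^{t-\theta}.\end{equation}
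We show that $\mathcal A$ is empty. This is clear if $\iota(x)=0$, since $d(A)\ge1$. Assume that $\iota(x)\ge1$. As $t<w$, no $A\in\mathcal A$ contains $x$. Multiplying \eqref{z} by $c_x$ we obtain
$$c_xz=\sum_{A\in\mathcal A}c_{A\cup\{x\}}+\pa(c_xb)+zb+c_xf,$$
where $c_xb\subset X^{t+w+2\theta}$ and $zb+c_xf\subset X^{t+w-\theta/2}$. Therefore
\begin{equation}\label{cz}[c_xz]=\sum_{A\in\mathcal A}[D_{A\cup\{x\}}]\quad\mbox{in }G^{t+w}.\end{equation}

On the other hand $c_xz=\pa\gamma(c_x)$ by Lemma \ref{l:sq}, and $\gamma(c_x)$ defines a class in $G^{2w}$. Let $w(B)=2w$ and $u,v\in\operatorname{supp}c_x$. If $u$ or $v$ lies in $\operatorname{supp}f_x$, then $I(u\oplus v)<2w$. If both lie in $\operatorname{supp}D_x$, then $u\oplus v\notin\mathcal U_B$. In either case $u\oplus v\notin\mathcal S_B$. So every $\omega_B$ vanishes on $[\gamma(c_x)]$, and this class is zero by Lemma \ref{l:basis}. Consequently $c_xz$ bounds in $X^{2w-\theta}=X^{(t+w)+\ell-\theta}$. By Claim 1, $[c_xz]=0$ in $G^{t+w}$. The classes on the right of \eqref{cz} are linearly independent, hence $\mathcal A=\emptyset$.

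Now $\pa(c_x+b)=f\subset X^{t-\theta}$. No $w(A)$ lies in $(w-\ell_{j+1},t)$, so there is a chain $b'\subset X^{t-\theta}$ with $f+\pa b'\subset X^{w-\ell_{j+1}+\e}$. Since $b+b'\subset X^{w-2\theta}$, the chain $c_x+b+b'$ has the properties required in $(Q_{\ell_{j+1}})$.
\end{pf}

\begin{cor}\label{c:key}
Let $0<t\in\Gamma$, and let $\zeta$ be a reduced cycle in $\Sigma^{t+\theta}\cap\{E_1<c\}$ whose class in $H_*(\Sigma^{t+\theta},\Sigma^{t-\theta})$ is not zero. Then $\kappa c>t+w_1-\theta$.
\end{cor}

\begin{pf}
By Lemma \ref{l:yam} and \eqref{comp}, $\zeta$ bounds in $\{E_1<c\}\subset\Sigma^{\kappa c}$. By Proposition \ref{p:main} and Lemma \ref{l:susp}, it does not bound in $\Sigma^{t+w_1-\theta}$.
\end{pf}

\section{A pinched function with two maxima and no solution}\label{s:non}

We write the points of $\Sn\setminus\{\pm e_1\}$ as $(\tanh t,\sigma/\cosh t)$ with $t\in\R$ and $\sigma\in\mathbb S^{n-1}$. For $v:=(\cosh t)^{-m}u$, the equation $(\mathcal{NP})$ becomes
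\begin{equation}\label{cyl}-v_{tt}-\Delta_\sigma v+m^2v=Kv^p\quad\mbox{in }\R\times\mathbb S^{n-1}.\end{equation}
By a \emph{profile} we mean a smooth, positive and even function $k(t)$ such that $k'<0$ for $t<0$, $k''(0)>0$, and $k(t)=\exp(-Ce^{2t})$ near $-\infty$ for some $C>0$. A profile defines a smooth function on $\Sn$ with non degenerate maxima at $\pm e_1$.

\subsection{Ruling out symmetric solutions}

\begin{lem}\label{l:ode}
For every $n\ge5$ there is a profile $k$ such that
\begin{equation}\label{ode}v''=m^2v-k(t)v^p\end{equation}
has no positive solution on $\R$. For large $n$ one can have $\sup k/\inf k<\frac n{n-2}+e^{-n/100}$.
\end{lem}

\begin{pf}
Since $k$ is even, it suffices to arrange that $v'(0)>0$ for every positive solution. Let $L:=\pi/\sqrt{8m}$. For parameters $\tau>0$ and $\rho>1$ we first consider the discontinuous function
$$k_0(t):=\exp\big(-\tau e^{2(t+L)}\big)\quad\mbox{for }t\le-L,\qquad k_0(t):=e^{-\tau}/\rho\quad\mbox{for }-L<t\le0.$$
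In the variables $q:=v'/(mv)$ and $Y:=v^{p-1}$, equation \eqref{ode} reads
\begin{equation}\label{sys}q'=m(1-q^2)-kY/m,\qquad Y'=2qY.\end{equation}

\noindent{\it Step 1: the interval $(-\infty,-L]$.} Let $v$ be a positive solution on this interval with $k=k_0$, and let
$$\mathcal H:=\frac{v'^2}2-\frac{m^2v^2}2+\frac{kv^{p+1}}{p+1},\qquad\mbox{so that}\quad\mathcal H'=\frac{k'v^{p+1}}{p+1}\le0.$$
We claim that $\mathcal H\le0$. Otherwise $\mathcal H\ge c>0$ near $-\infty$. Every critical point of $v$ there is a strict maximum, so $v$ is monotone near $-\infty$, with a limit $V\in[0,\infty]$. If $V$ is finite, then $v'\to0$ along a sequence, and $\mathcal H\ge c$ gives $V^{p-1}>m^2$. Whether $V$ is finite or not, we get $v''\le-c'<0$ near $-\infty$, which contradicts $v>0$. The inequality $\mathcal H\le0$ means that
\begin{equation}\label{reg}q^2+\frac{kY}{m(m+1)}\le1.\end{equation}
In particular $v$ is bounded, $|q|\le1$ and $q'\ge-1$.

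Let $1\le b\le2m/3$ and suppose that $mq(-L)=-a<-b$. As $v$ is bounded, there is a last time $t_1=-L-T$ at which $mq=-b$. We have $T\ge(a-b)/m$ and $v(-L)\le e^{-bT}v(t_1)$. From $q'(t_1)\le0$ we get $kY\ge5m^2/9$ at $t_1$. On $[t_1-1/m,t_1]$ we have $v\ge v(t_1)/e$ and $|k'|\ge c\tau e^{-2T}k(t_1)$. Hence
$$m^2e^{-2bT}v(t_1)^2\ge-2\mathcal H(-L)\ge\frac2{p+1}\int_{t_1-1/m}^{t_1}|k'|v^{p+1}\ge c\,\tau\,m\,e^{-2T}v(t_1)^2 .$$
Thus, with an absolute constant $C_0$,
\begin{equation}\label{tail}\tau\,e^{2(b-1)(a-b)/m}\le C_0m.\end{equation}
We now choose the parameters in one of two ways:
\begin{itemize}
\item[(I)] for any $n\ge5$: $\tau=2C_0m$, $\rho=12$, $q_*=2/3$;
\item[(II)] for large $n$: $\tau=e^{-m/40}$, $\rho=1+1/m+\tau$, $q_*=1/4$.
\end{itemize}
Using \eqref{tail} with $b=1$ in case (I) and $b=m/8$ in case (II), we find that $q(-L)\ge-q_*$. So $(q,Y)(-L)$ belongs to the compact set
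$$\mathcal D:=\Big\{(q,Y):\ q\ge-q_*,\quad Y\ge0,\quad q^2+\frac{e^{-\tau}Y}{m(m+1)}\le1\Big\}.$$

\noindent{\it Step 2: the interval $[-L,0]$.} We show that $q(0)>0$ for every solution of \eqref{sys} with $k=e^{-\tau}/\rho$ and data $(q_0,Y_0)\in\mathcal D$ at $t=-L$. The function $z:=(m+1)(1-q^2)-kY/m$ satisfies
\begin{equation}\label{qz}q'=z-1+q^2,\qquad z'=-2mqz,\qquad z(-L)\ge(m+1)(1-1/\rho)(1-q_0^2).\end{equation}
So $z$ and $Y$ remain nonnegative, the solution is global, $|q|\le1$ and $q'\ge-(1-q^2)$. This gives $q(0)>0$ if $q_0>\tanh L$. Since $\tanh L\le\tanh(\pi/\sqrt{12})<3/4$, we are left with $-q_*\le q_0\le\tanh L<3/4$.

Set $y:=\ln z$, $Q:=\sqrt{2m}\,q$ and $s:=\sqrt{2m}\,(t+L)\in[0,\pi/2]$. Then
\begin{equation}\label{toda}\frac{dy}{ds}=-Q,\qquad\frac{dQ}{ds}=e^y-1+\frac{Q^2}{2m}.\end{equation}
Let $y_0,Q_0$ be the values at $s=0$. Integrating the derivative of $Q\sin s+y\cos s$, we obtain
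\begin{equation}\label{key}Q(\pi/2)\ge y_0+\mathcal J,\qquad\mathcal J:=\int_0^{\pi/2}(e^y-1-y)\sin s\,ds\ge0.\end{equation}
In case (I), \eqref{qz} gives $e^{y_0}\ge\frac52\cdot\frac{11}{12}\cdot\frac7{16}>1$, and we are done.

In case (II), \eqref{qz} gives $y_0>\ln(1-q_0^2)\ge-2q_0^2$. Suppose that $Q(\pi/2)\le0$. Then \eqref{key} yields
\begin{equation}\label{small}0\le\mathcal J\le-y_0<2q_0^2=Q_0^2/m\le1/8.\end{equation}
Note that $Q_0\le\sqrt{2m}\,L<2$. There are two possibilities.

If $|Q_0|\le2$, then $|y_0|\le2|Q_0|/m$. The vector field in \eqref{toda} vanishes at the origin and is locally Lipschitz, uniformly in $m$. So $|y-y_0+Q_0s|\le C|Q_0|s^2$ on a fixed interval $[0,s_0]$. For $s_0$ small and $m$ large, it follows that $c|Q_0|\le|y|\le C$ on $[s_0/2,s_0]$. Hence $\mathcal J\ge cQ_0^2$, which contradicts \eqref{small} for large $m$.

If $Q_0<-2$, then $Q<0$ on $[0,\pi/2)$. Indeed, suppose that $Q$ has a first zero $s_1<\pi/2$. By uniqueness, $Q(s_1+s)=-Q(s_1-s)$. So $Q>0$ on $(s_1,2s_1]$ and $Q(2s_1)>2$, and $dQ/ds\ge-1$ gives $Q(\pi/2)>0$, contrary to our assumption. Thus $y$ is increasing. If $y(1/2)\le1/2$, then $dQ/ds\le e^{1/2}<2$ on $[0,1/2]$, whence $y(1/2)\ge y_0+3/4>1/2$, which is absurd. Therefore $y>1/2$ on $[1/2,\pi/2]$, and
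$$\mathcal J\ge(e^{1/2}-3/2)\cos(1/2)>1/8.$$
This again contradicts \eqref{small}.

\medskip\noindent{\it Step 3: smoothing.} We take a profile $k$ with $k=k_0$ on $(-\infty,-L]$, $k\ge k_0$ on $[-L,0]$, and $\int_{-L}^0|k-k_0|$ small. By Step 2, the compactness of $\mathcal D$ and continuous dependence in \eqref{sys}, we still have $q(0)>0$ for all data in $\mathcal D$. By Step 1, every positive solution of \eqref{ode} then satisfies $v'(0)>0$. Finally $\sup k/\inf k\le e^\tau\rho$, which in case (II) is $\frac n{n-2}+O(e^{-n/80})$.
\end{pf}

\subsection{Ruling out non symmetric solutions}

For solutions which are regular at the poles, the next lemma is due to Bianchi \cite{Bi}. We need to allow singularities, so we give the proof.

\begin{lem}\label{l:sym}
If $K=k(t)$ is a profile, then every positive solution of \eqref{cyl} is independent of $\sigma$.
\end{lem}

\begin{pf}
Fix $P\in\Sn\cap\{x_1=0\}$ and project stereographically from $P$. We obtain a positive solution of $-\Delta u=Ku^p$ in $\R^n\setminus\{\pm e_1\}$, with $u=O(|y|^{2-n})$ and $\nabla u=O(|y|^{1-n})$ at infinity. Here $K$ is a strictly increasing function of $|y_1|/(1+|y|^2)$.

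Let $\xi\perp e_1$ be a unit vector. For $\mu>0$ let $u_\mu$ and $K_\mu$ be the reflections of $u$ and $K$ in the hyperplane $\{y\cdot\xi=\mu\}$. On $T_\mu:=\{y\cdot\xi>\mu\}$ we have $K_\mu\ge K$, with strict inequality where $y_1\ne0$. The function $h_\mu:=(u-u_\mu)^+$ is bounded on $T_\mu$. It satisfies $-\Delta h_\mu\le Cu^{p-1}h_\mu$ away from the two reflected poles, which have zero capacity. Testing with $h_\mu$ and using the Sobolev inequality, we see that $h_\mu=0$ whenever $\int_{T_\mu\cap\{h_\mu>0\}}u^{p+1}$ is below a fixed constant.

This is the case for large $\mu$. If $h_\mu=0$ for some $\mu>0$, then $u<u_\mu$ in $T_\mu$ by the strong maximum principle. By dominated convergence the integral is then small for all nearby $\mu$. So the set of $\mu>0$ with $h_\mu=0$ is nonempty, open and closed. Letting $\mu\to0$ and replacing $\xi$ by $-\xi$, we conclude that $u$ is even in $y\cdot\xi$. As $P$ and $\xi$ vary, these reflections generate all the isometries of $\Sn$ which fix $e_1$.
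\end{pf}

\section{Proof of the main results}

In the first two proofs we assume that $\Prob$ has no solution, so that Sections 2 and 3 apply.

\medskip
\begin{pfn}{Theorem \ref{t:1}}
Let $t:=w_2$. We use Proposition \ref{p:AB} and Lemmas \ref{l:susp} and \ref{l:basis}, recalling that $\Sigma^a=\emptyset$ for $a<1$. If $w_1<w_2$, then $\Sigma^{t-\theta}$ has the homology of a point, and $H_*(\Sigma^{t+\theta},\Sigma^{t-\theta})\ne0$. If $w_1=w_2$, then $\Sigma^{t-\theta}$ is empty and $\dim H_*(\Sigma^{t+\theta})\ge2$. In both cases $\Sigma^{t+\theta}$ contains a reduced cycle with nonzero class in $H_*(\Sigma^{t+\theta},\Sigma^{t-\theta})$. By \eqref{comp}, Corollary \ref{c:key} applies with $c=t+\theta$. Letting $\theta\to0$ we get
\begin{equation}\label{final}(\kappa-1)\,w_2\ge w_1\ge1.\end{equation}
An interior point of $\Ki$ is not a minimum of $K$, so all the weights are smaller than $2\kappa$. Hence $2\kappa(\kappa-1)>1$. This means that $\kappa>(1+\sqrt3)/2$, that is $\Lambda>1+\sqrt3/2$, which contradicts $(i)$.
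\end{pfn}

\begin{pfn}{Theorem \ref{t:2}}
We have $E_1(\bar\varphi_a)=1$ for $a\in\pa\Sp$. For interior points, $E_1(\bar\varphi_a)\to2$ and $E_K(\bar\varphi_a)\to2K(a)^{-m}$ locally uniformly as $\la\to\infty$.

(a) Let $x,x'$ be the two points, with $t:=w(x)\ge w(x')$. By \eqref{disc} and Lemma \ref{l:basis}, the reduced $0$-cycle formed by $\bar\varphi_x$ and $\bar\varphi_{x'}$ has nonzero class in $H_0(\Sigma^{t+\theta},\Sigma^{t-\theta})$. Corollary \ref{c:key} with $c=1+\theta$ gives $\kappa\ge t+w_1\ge2$ in the limit $\theta\to0$. Thus $\Lambda\ge4$, a contradiction.

(b) Here $w_2\le\kappa$. So \eqref{final} gives $\kappa(\kappa-1)\ge1$, that is $\Lambda\ge(3+\sqrt5)/2$, a contradiction.

(c) Let $y$ be the interior point and $t:=w(y)\ge2$. It is enough to find a cycle as in Corollary \ref{c:key} with $c=2+\theta$. Indeed we then get $2\kappa\ge t+w_1\ge3$, that is $\Lambda\ge9/4$.

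If $\iota(y)=0$, we take the $0$-cycle formed by $\bar\varphi_y$ and the constant function in $\Sigma^+$. The latter lies in $\Sigma^{t-\theta}$, because its energy is at most $\kappa<3/2$.

Let $\iota(y)=1$. By the case just treated and by (a), $K$ has only one local maximum on $\overline{\Sp}$. So $\{K>K(y)\}$ is connected, and so is its intersection with the open half sphere. We join the two ends of the segment $\{(a',0):|a'|\le r\}$ through $y$ by an arc in this intersection. For $\theta$ small and $\la$ large, the map $a\mapsto\bar\varphi_a$ sends the arc into $\Sigma^{t-\theta}$. It therefore sends the closed loop to a $1$-cycle whose relative class is that of \eqref{disc}, and this class is not zero.
\end{pfn}

\begin{pfn}{Theorem \ref{t:3}}
Let $k$ be the profile of Lemma \ref{l:ode}. Take $\chi\in C^\infty_c(-1,1)$ equal to $1$ near $0$, and set
$$K_\e:=k(t)+\e\chi(t)\sigma_1,\qquad\mbox{where }\sigma_1=x_2\cosh t .$$
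For small $\e>0$ the critical points of $K_\e$ on $\Sn$ are the two maxima $\pm e_1$ and the points $\pm e_2$. At $\pm e_2$ the Hessian has eigenvalues $k''(0),\mp\e,\dots,\mp\e$, so it is invertible and has positive trace. The function $K_\e$ is even in $x_{n+1}$, hence $\pa_\nu K_\e\equiv0$ on $\pa\Sp$. It follows that $(H1)$, $(H2)$, $(H3)$ hold and that $\Ki=\{\pm e_1\}$. The bound on $K_{\max}/K_{\min}$ also persists for small $\e$. A solution of $\Prob$ extends by reflection to a solution of $(\mathcal{NP})$. So it suffices to show that $(\mathcal{NP})$ has no solution for $K=K_\e$ and $\e$ small.

Suppose that $u_j$ are solutions for a sequence $\e_j\to0$, and let $v_j$ be the corresponding solutions of \eqref{cyl}. We show that a subsequence of $(v_j)$ converges to a positive solution of \eqref{cyl} with $K=k$. This contradicts Lemmas \ref{l:ode} and \ref{l:sym}.

\medskip\noindent{\it Upper bound.} At each point other than $\pm e_1$ we have $\nabla k\ne0$ or $\Delta k>0$. Take stereographic coordinates centered at such a point, and compose them with a M\"obius map $y\mapsto y+|y|^2\xi-2(\xi\cdot y)y+O(|y|^3)$. This adds $(2n-4)\,\xi\cdot\nabla k(0)$ to the Euclidean Laplacian of $k$ at $0$. For a suitable $\xi\in\R^n$ the Laplacian is therefore positive near $0$. By Lemma \ref{l:bound}, the functions $v_j$ are locally uniformly bounded on the cylinder. In particular they satisfy local Harnack inequalities and gradient estimates with uniform constants.

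\medskip\noindent{\it Lower bound.} Let $\mu_j:=\max_{|t|\le2}v_j$. The quantity
$$\int_{\mathbb S^{n-1}}\Big(\frac{(\pa_tv_j)^2-|\nabla_\sigma v_j|^2-m^2v_j^2}2+\frac{kv_j^{p+1}}{p+1}\Big)d\sigma$$
tends to $0$ as $t\to\pm\infty$ and is $O(\mu_j^2)$ at $t=\pm1$. For $|t|\ge1$ its derivative is $\frac{k'}{p+1}\int v_j^{p+1}d\sigma$, and $|k'|\ge ce^{-2|t|}$. Hence
$$\int_{|t|\ge1}e^{-2|t|}v_j^{p+1}\le C\mu_j^2 .$$
We average \eqref{cyl} over $\sigma$ and use the Green function $e^{-m|t|}/(2m)$. With the Harnack and H\"older inequalities this gives
$$\mu_j\le C\int e^{-m|t|}v_j^p\le C\mu_j^p+C\mu_j^{\frac{2p}{p+1}}\Big(\int_\R e^{(2p-n)|t|}dt\Big)^{\frac1{p+1}}.$$
The last integral is finite, since $2p<n$ for $n\ge5$. Both powers of $\mu_j$ on the right exceed $1$, so $\mu_j\ge c>0$. Elliptic estimates now yield the required positive limit.
\end{pfn}

\section{Appendix}

\subsection{An a priori estimate}

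We use the following result of Y.Y. Li on isolated simple blow up points \cite[Proposition 2.3]{Li}. Let $U_j>0$ solve $-\Delta U_j=\widetilde K_jU_j^p$ in $B_2\subset\R^n$, with $\widetilde K_j$ bounded in $C^1$ and bounded below by a positive constant. Assume that $0$ is a local maximum of $U_j$, that $\mu_j^{-m}:=U_j(0)\to\infty$, and that $|x|^mU_j\le C$ in $B_1$. Assume also that $\varrho^m\overline U_j(\varrho)$ has exactly one critical point in $(0,1)$, where the bar denotes the spherical mean. Then, along a subsequence,
\begin{equation}\label{li}U_j\le C\mu_j^m|x|^{2-n}\ \mbox{ in }B_{1/2},\qquad\mu_j^{-m}U_j\to a|x|^{2-n}+h\ \mbox{ in }C^2_{loc}(B_1\setminus\{0\}),\end{equation}
with $a>0$ and $h$ harmonic in $B_1$. The sign in the Pohozaev identity is exploited below in the same way as in \cite[Section 4]{MM}.

\begin{lem}\label{l:bound}
Let $n\ge5$ and let $B\subset\R^n$ be a ball. Assume that $K_j\to K$ in $C^3(\overline B)$, where $K>0$ and $\Delta K>0$ on $\overline B$. Then positive solutions $u_j\in C^2(\overline B)$ of $-\Delta u_j=K_ju_j^p$ are locally uniformly bounded in $B$.
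\end{lem}

\begin{pf}
Otherwise the maximum of $d(x,\pa B)^{3m}u_j(x)$ tends to infinity along a subsequence. We rescale at a maximum point and use the classification of \cite{CGS}. This yields local maxima $y_j$ of $u_j$ and radii $d_j$ such that, with $s_j:=u_j(y_j)^{-1/m}$,
$$s_j=o(d_j^3),\qquad u_j\le Cs_j^{-m}\ \mbox{ in }B(y_j,2d_j)\subset B,$$
and $s_j^mu_j(y_j+s_j\,\cdot)$ converges in $C^2_{loc}$ to a bubble $U$ centered at $0$.

Fix $C_1>\sup|x|^mU$. Let $r_j$ be the largest $r\le d_j$ with the following two properties: $|x-y_j|^mu_j\le C_1$ in $B(y_j,r)$, and $\varrho^m\overline u_j(\varrho)$ has at most one critical point in $(0,r)$, the means being taken about $y_j$. Then $\mu_j:=s_j/r_j\to0$, and \eqref{li} applies to $U_j:=r_j^mu_j(y_j+r_j\,\cdot)$ and $\widetilde K_j:=K_j(y_j+r_j\,\cdot)$. In particular $U_j\le C\mu_j^m(\mu_j^2+|x|^2)^{-m}$ in $B_{1/2}$.

Let $\xi_j$ be the barycenter of $U_j^{p+1}dx$ on $B_{1/2}$. By dominated convergence $\xi_j=o(\mu_j)$. We multiply the equation by $(x-\xi_j)\cdot\nabla U_j+mU_j$, integrate over $B_{1/2}$, and compute the boundary terms from \eqref{li}. This gives
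$$\frac1{p+1}\int_{B_{1/2}}(x-\xi_j)\cdot\nabla\widetilde K_j\,U_j^{p+1}=\mu_j^{n-2}\Big(-\frac{(n-2)^2}2|\mathbb S^{n-1}|\,a\,h(0)+o(1)\Big).$$
On the left, $\nabla\widetilde K_j(x)=\nabla\widetilde K_j(0)+r_j^2D^2K_j(y_j)x+O(r_j^3|x|^2)$. The constant term contributes nothing, by the choice of $\xi_j$. So the left side equals $r_j^2\mu_j^2\,(c\,\Delta K_j(y_j)+o(1))$ with $c>0$. We deduce that
$$h(0)\le0\qquad\mbox{and}\qquad r_j^2\le C\mu_j^{n-4}\le C\mu_j .$$
Thus $r_j^3\le Cs_j$ and $r_j=o(d_j)$, so the domains of the $U_j$ exhaust $\R^n$. Let $\Omega:=B_2\setminus\overline B_{1/2}$. Along a subsequence, one of two cases occurs.

{\it Case 1:} $\int_\Omega U_j^{p+1}\ge c>0$. Since $U_j\le C\mu_j^{-m}$, we have $\mu_j^{-m}\int_\Omega U_j^p\ge c$. On $B_{1/2}$, the measures $\mu_j^{-m}\widetilde K_jU_j^pdx$ converge to $-\Delta(a|x|^{2-n})$. For $R\ge3$ and $0<|x|\le1/4$, the Green representation in $B_R$ gives in the limit
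$$a|x|^{2-n}+h(x)\ge a\big(|x|^{2-n}-R^{2-n}\big)+c',$$
with $c'>0$ independent of $R$. Hence $h(0)>0$, a contradiction.

{\it Case 2:} $\int_\Omega U_j^{p+1}\to0$. By small energy regularity, $U_j\to0$ locally uniformly in $\Omega$. By the Harnack inequality, the convergence in \eqref{li} extends to $B_2\setminus\{0\}$. So $\mu_j^{-m}\varrho^m\overline U_j(\varrho)$ converges in $C^1[1/2,3/2]$ to $a\varrho^{-m}+h(0)\varrho^m$, whose derivative is negative. The two properties defining $r_j$ therefore hold for the radius $3r_j/2<d_j$. This contradicts the maximality of $r_j$.
\end{pf}

\subsection{Axially symmetric functions below the ratio $n/(n-2)$}

For functions which first decrease and then increase, existence under explicit pinching conditions of this kind is due to Dalbono, Franca and Sfecci \cite{DFS}. We include a proof of the statement that matches Lemma \ref{l:ode}.

\begin{pro}\label{p:sym}
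Let $n\ge5$ and let $0<K\in C^2(\Sn)$ depend only on $x_1$. If $\Delta K(\pm e_1)<0$ and $K_{\max}/K_{\min}<n/(n-2)$, then $\Prob$ has a solution.
\end{pro}

\begin{pf}
Write $K=k(t)$. For $\alpha\in\R$ let $v$ be the solution of \eqref{ode} with $v\sim e^{m(t-\alpha)}$ at $-\infty$. It corresponds to a function which is regular at $-e_1$. As long as $v$ increases,
\begin{equation}\label{first}v'^2=m^2v^2-2\int_{-\infty}^tkv^pv'.\end{equation}
At a first critical point $T$ this gives $\bar k\,v(T)^{p-1}=m(m+1)$, where $\bar k$ is the mean of $k$ on $(-\infty,T)$ for the measure $|d(v^{p+1})|$. Since $\bar k\le K_{\max}<\frac{m+1}mK_{\min}$, we get $v''(T)\le-c<0$. The same computation at $t=+\infty$ shows that $v$ cannot increase forever. So $T$ exists, and $T$ and $\bar k$ are continuous in $\alpha$.

From $v\le e^{m(t-\alpha)}$ we get $T\ge\alpha-C$. As $\alpha\to-\infty$, $v(\alpha+\cdot)$ converges to a bubble, so $T\to-\infty$. Thus the plane curve $\alpha\mapsto(T,\bar k-k(T))$ crosses every strip $\{|T|\le R\}$. The solutions which are regular at $e_1$, followed backwards from $+\infty$, give a second such curve.

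Let $T\to-\infty$ along either curve. On the half line where it is monotone, $v(T+\cdot)$ converges to a monotone nonnegative solution of the autonomous equation with a non degenerate maximum at $0$. This limit is a bubble. By \eqref{first} and its analogue at $+\infty$, $v^p|v'|(T+s)\le Ce^{-n|s|/2}$ uniformly on this half line. Moreover $k(t)=k(-\infty)-be^{2t}+o(e^{2t})$ with $b>0$. By dominated convergence,
$$e^{-2T}\big(\bar k-k(T)\big)\to b\int(1-e^{2s})\,d\pi(s),$$
where $\pi$ is a probability measure on $\{s<0\}$ for the first curve and on $\{s>0\}$ for the second. So $\bar k-k(T)$ is positive on the first curve and negative on the second when $T\le-R$ and $R$ is large. For $T\ge R$ the signs are reversed. The two curves must therefore meet. At a common point the two solutions have the same $T$, the same value $v(T)$ and $v'(T)=0$. Together they form an axially symmetric solution of $(\mathcal{NP})$, whose restriction to $\Sp$ solves $\Prob$.
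\end{pf}

\end{document}
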